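\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\fa{\mathfrak a}
\def\fl{\mathfrak l}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\gr{\operatorname{gr}}
\def\len{\operatorname{length}}
\def\eps{\varepsilon}
\def\Ct{\widetilde C}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[$BP$-homology of finite abelian $p$-groups]
{$BP$-homology of finite abelian $p$-groups: module structure of the main part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit basis for the main part of the $BP$-homology of any finite abelian $p$-group, at any prime. If the group has rank $k$, this module has projective dimension $k$. Modulo higher filtration, $v_0,\ldots,v_{k-1}$ act by matrices of polynomials, whose eigenvalues we express by Dickson invariants. We also find generators for the annihilator of the bottom class.
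\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}
Let $p$ be any prime, and let $BP_*=\Z_{(p)}[v_1,v_2,\ldots]$, with Araki's generators and $v_0=p$. For a sequence $r=(r_1,\ldots,r_k)$ of positive integers, let $A=\prod\Z/p^{r_i}$ and
$$M=\widetilde{BP}_*(B\Z/p^{r_1})\otimes_{BP_*}\cdots\otimes_{BP_*}\widetilde{BP}_*(B\Z/p^{r_k}).$$
This is the main part of $BP_*(BA)$. When $A$ is elementary, Johnson and Wilson \cite{JW} found a basis for $M$, and for $p=2$ Davis \cite{D1} determined the action of $v_0,\ldots,v_{k-1}$ on it modulo higher filtration. Less is known for other groups. Nakos found the annihilator of the bottom class for $\Z/p\times\Z/p^e$ and $(\Z/p^2)^2$ (see \cite{Z1}), and its radical for $(\Z/p^e)^k$ \cite{N}. Analogous calculations in connective $K$-theory, all in rank two, are due to Z\'arate \cite{Z1,Z2} and Davis \cite{D2}.

In Theorem \ref{thm1}, we extend the basis of \cite{JW} and the main theorem of \cite{D1} to every $p$ and every $A$. Theorems \ref{thm2} and \ref{thm3} concern $M$ itself, with no filtration.

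The module $M$ is generated by the classes $z_I=z_{i_1}\otimes\cdots\otimes z_{i_k}$, $i_j\ge1$, where $z_i$ has dimension $2i-1$. Let $x_j$ be the operator which lowers $i_j$ by 1, with $z_0=0$. The relations are $[p^{r_j}](x_j)z_I=0$. We filter $M$ by the powers of $(v_0,v_1,\ldots)$, and write $\gr M$ for the associated graded module.

We now define a set $\cB(r)$ of monomials in $v_0,\ldots,v_{k-1}$, each with a {\it weight} $q(b)$. The order of the $r_i$ is immaterial. Call $r$ {\it elementary} if all $r_i=1$, allowing $k=0$. In that case $\cB(r)=\{1\}$, with weight 1. Otherwise, arrange that $r_k$ is a largest entry, and put
$$r'=(r_1,\ldots,r_{k-1},r_k-1),\qquad r''=(r_1,\ldots,r_{k-1}).$$
Then $\cB(r)$ consists of
\begin{itemize}
\item the {\it old} monomials: those of $\cB(r')$, with their weights multiplied by $p$;
\item the {\it new} monomials: for each $b\in\cB(r'')$ of weight $q$, the first $q$ terms of the sequence $b,bv_{k-1},bv_{k-1}^2,\ldots$ which are not old, each with weight $q$.
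\end{itemize}

Let $V$ be a space of linear forms in $x_1,\ldots,x_k$ over $\F_p$, with basis $\xi_1,\ldots,\xi_d$, and let $[m_1,\ldots,m_d]=\det(\xi_i^{p^{m_a}})$. For $\ell\ge k$, define
\begin{equation}\label{Pdef}
P^V_{\ell,j}=(-1)^{k-j}\,\frac{[k-d,\ldots,\widehat{j},\ldots,k-1,\ell]}{[k-d,\ldots,k-1]}\qquad(k-d\le j<k),
\end{equation}
and $P^V_{\ell,j}=0$ for $j<k-d$. For a subgroup $H$ of $\prod\Z/p^{r_i-1}$, let $V(H)$ consist of the forms $\sum a_ix_i$ for which $(a_i)\in\Z^k$ maps into $H$.

\begin{thm}\label{thm1}
The module $\gr M$ is free over $\F_p[v_k,v_{k+1},\ldots]$, with basis all $bz_I$, $b\in\cB(r)$. For $0\le j<k$, there is a square matrix $(a_{b',b})$, independent of $I$, such that
$$v_j\cdot bz_I=\sum_{b'\in\cB(r)}b'\,a_{b',b}\,z_I$$
in $\gr M$. Its entries are formal sums of monomials in $v_k,v_{k+1},\ldots$ with coefficients in $\F_p[x_1,\ldots,x_k]$, and its characteristic polynomial is
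\begin{equation}\label{char}
\prod_H\Bigl(T-\sum_{\ell\ge k}v_\ell P^{V(H)}_{\ell,j}\Bigr),
\end{equation}
where $H$ ranges over the subgroups of $\prod\Z/p^{r_i-1}$.
\end{thm}

If $A$ is elementary, the matrices have size 1, and for $p=2$ this is \cite[Thm 1.1]{D1}. If $r=(e,e)$, the minimal monomials outside $\cB(r)$ are
$$v_0^e\quad\text{and}\quad v_0^{e-a}v_1^{(p^a+p^{a-1}-2)/(p-1)},\quad 1\le a\le e.$$
For $e=2$ these are Nakos's generators $p^2$, $pv_1$, $v_1^{p+2}$. If $r=(2,2,2)$, then $\cB(r)$ has $2p^2+2p+4$ elements, and the minimal monomials outside it are
$$v_0^2,\quad v_0v_1,\quad v_0v_2,\quad v_1^{p+2},\quad v_1^2v_2^p,\quad v_1v_2^{p+1},\quad v_2^{p^2+p+2}.$$

Call a monomial {\it standard} if it is the product of an element of $\cB(r)$ and a monomial in $v_k,v_{k+1},\ldots$. A {\it digit sum} is a finite linear combination with coefficients in $\{0,\ldots,p-1\}$.

\begin{thm}\label{thm2}
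Every element of $M$ is uniquely a digit sum of classes $mz_I$ with $m$ standard. The sequence $v_k,v_{k+1},\ldots$ is regular on $M$, and $M$ has projective dimension exactly $k$ over $BP_*$.
\end{thm}

\begin{thm}\label{thm3}
Let $J$ be the annihilator of $z_{(1,\ldots,1)}\in M$. Every $f\in BP_*$ is congruent mod $J$ to a unique digit sum $\overline f$ of standard monomials. The ideal $J$ is generated by the elements $b-\overline b$, where $b$ ranges over the minimal monomials in $v_0,\ldots,v_{k-1}$ outside $\cB(r)$.
\end{thm}

\begin{cor}\label{cor}
If $k\le2p-1$, and in particular if $k\le3$, then $J$ is the annihilator of the toral class in $BP_k(BA)$.
\end{cor}

For elementary $A$, the conclusion of the corollary holds for all $k$; this is the Conner--Floyd conjecture \cite{RW,JW}. We do not know whether the bound on $k$ can be removed in general. We also do not treat the Tor terms of $BP_*(BA)$, which Hanke \cite{H} determined for elementary $A$ and odd $p$, and we have no closed formula for the individual entries $a_{b',b}$.

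The main point of the proof is that a certain union of schemes of level structures is Cohen--Macaulay. Section \ref{levsec} introduces these schemes, and Section \ref{numsec} computes the degree of a discriminant. The theorems are proved in Sections \ref{mainsec} and \ref{restsec}, except for (\ref{char}), which is proved in Section \ref{Dicksec}.

\section{Rings of level structures}\label{levsec}
In this section, we construct the rings through which the operators act, and find how their spectra meet in codimension one. The induction will require $g\ge0$ extra variables.

Fix $n>k$, set $v_\ell=0$ for $\ell>n$, and let
$$Q=\Z_p[[v_1,\ldots,v_n,x_1,\ldots,x_k,y_1,\ldots,y_g]],\qquad\fa=(v_0,\ldots,v_n,y_1,\ldots,y_g).$$
From now on, $\gr$ refers to the powers of $\fa$. We put $\deg v_i=p^i-1$ and $\deg x_i=\deg y_i=-1$. A series is homogeneous if all its monomials have the same degree, and a module is graded if it has a homogeneous presentation. The formal group law is additive mod $(v_0,\ldots,v_n)$, and
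\begin{equation}\label{pser}
[p](T)\equiv\sum_\ell v_\ell T^{p^\ell}\mod (v_0,\ldots,v_n)^2.
\end{equation}

Let $\Gamma$ be the free abelian group on $e_1,\ldots,e_k,f_1,\ldots,f_g$. Using the formal group law, extend $e_i\mapsto x_i$, $f_i\mapsto y_i$ to a homomorphism $\gamma\mapsto x_\gamma$. The {\it kernel} of a prime $\fq$ of $Q$ is $\{\gamma:x_\gamma\in\fq\}$.

A {\it lattice} is a subgroup $L\subset\Gamma$ of $p$-power index which contains every $p^{r_i}e_i$, and whose image $\overline L$ in $\Gamma/p\Gamma$ contains every $f_i$. It is {\it admissible} if $\overline L=\la f_1,\ldots,f_g\ra$. It has {\it type} $\lambda$, for a line $\lambda\subset\la e_1,\ldots,e_k\ra$, if $\overline L=\lambda\oplus\la f_1,\ldots,f_g\ra$. Let $\cL(r,g)$ be the set of admissible lattices. We write $B=\Gamma/L$, call $q(L)=|pB|$ the weight of $L$, and call the elements of $B-pB$ {\it primitive}.

The next lemma is a form of Drinfeld's regularity theorem \cite{Dr}. For elementary $B$, the construction is that of Strickland \cite{St}.

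\begin{lem}\label{level}
Let $L$ be a lattice, and $\beta_1,\ldots,\beta_\rho$ a minimal generating set of $B$. There is a smallest prime $\fp_L$ with kernel $L$. It is homogeneous, and $D_L=Q/\fp_L$ has the following properties, where $\mathfrak x=(x_{\beta_1},\ldots,x_{\beta_\rho})$.
\begin{itemize}
\item[a.] $D_L$ is regular, with parameters $x_{\beta_1},\ldots,x_{\beta_\rho},v_\rho,\ldots,v_n$. Also $\fa D_L=(v_\rho,\ldots,v_n)$, and $v_0,\ldots,v_{\rho-1},y_1,\ldots,y_g\in\mathfrak x\fa$.
\item[b.] $[p](T)=U_L(T)\prod_{c\in B[p]}(T-x_c)$, where $U_L$ has coefficients in $\fa D_L$, and $U_L(0)\equiv v_\rho$ mod $\mathfrak x\fa$.
\end{itemize}
\end{lem}
\begin{proof}
Start with $D_0=\Z_p[[v_1,\ldots,v_n]]$ and $U_0=[p](T)/T$, and let $D_i=D_{i-1}[[w_i]]/U_{i-1}(w_i)$. The $i$th equation is congruent to $v_{i-1}$ mod $(w_1,\ldots,w_i,v_0,\ldots,v_{i-2})$, so $D_i$ is regular with parameters $w_1,\ldots,w_i,v_i,\ldots,v_n$. The $p^i$ formal linear combinations of the $w$'s are therefore distinct roots of $[p](T)$. Dividing by the corresponding linear factors defines $U_i$, which vanishes mod $(v_0,\ldots,v_n)$ because $[p](T)$ does.

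Choose a basis $\gamma_i$ of $\Gamma$ such that the $p^{a_i}\gamma_i$ span $L$, with $a_i>0$ exactly for $i\le\rho$. Define $D_L$ by setting $x_{\gamma_i}=0$ for $i>\rho$ and substituting $w_i=[p^{a_i-1}](x_{\gamma_i})$ in the $\rho$ equations. It is regular with the stated parameters, as before. Its quotient by $(v_0,\ldots,v_n)$ has dimension $\rho$, so this ideal equals the prime $(v_\rho,\ldots,v_n)$. It contains $y_i$, since $f_i\in pB$. As $\mathfrak x\cap\fa=\mathfrak x\fa$, we obtain (a) and (b). Any prime with kernel $L$ contains the defining equations.

By (b), up to units,
\begin{equation}\label{fact}
x_{p\beta}=U_L(x_\beta)\prod_{c\in B[p]}x_{\beta+c},\qquad p=U_L(0)\prod_{0\ne c\in B[p]}x_c.
\end{equation}
Hence $x_\beta$, for $\beta\ne0$, and $p$ are products of units, of elements $U_L(x_{\beta'})$, and of elements $x_{\beta'}$ with $\beta'$ primitive. Each of these nonunits is a regular parameter. In particular, the kernel of $\fp_L$ is exactly $L$.
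\end{proof}

Let $S=S(r,g)$ be the image of $Q$ in $\widetilde S=\prod_{L\in\cL(r,g)}D_L$. A prime containing two of the $\fp_L$ has kernel strictly larger than one of the two lattices, and so contains $p$ by (\ref{fact}). Thus $\widetilde S/S$ is supported on $p=0$. For a lattice $K$, let $\fq_K=\fp_K+(U_K(0))$, and let $\delta(K)$ be the length of $\widetilde S/S$ at this prime.

\begin{lem}\label{local}
For admissible $L$, the height one primes of $D_L$ containing $p$ are the distinct primes $\fq_K$ with $K\supset L$ and $K/L$ cyclic. Such a prime is generated by some $U_L(x_\beta)$ if $K$ is admissible, and otherwise by $x_\beta$ for a generator $\beta$ of $K/L$. Moreover, $\delta(K)$ is the colength of the image of
$$\Z_p[K]\to\prod_L\Z_p[\zeta_{|K/L|}],$$
where $L$ ranges over the admissible lattices in $K$ with cyclic quotient.
\end{lem}
\begin{proof}
Let $\Gamma/K$ have rank $\rho$. Then $Q/\fq_K$ is regular of characteristic $p$, with parameters $x_{\beta_1},\ldots,x_{\beta_\rho},v_{\rho+1},\ldots,v_n$. The image of $\Gamma$ in it has rank $\rho$. This gives $p^\rho$ distinct roots of $[p](T)$ in $\mathfrak x$, each of multiplicity $p^h$, where $h$ is the height of the formal group at $\fq_K$. Since $[p](T)$ begins with $v_{\rho+1}T^{p^{\rho+1}}$ mod $\mathfrak x$, we have $h=1$. If $x_c\in\fq_K$ for some $c$ of order $p$ in $\Gamma/K$, then Lemma \ref{level}(b) would make $[p](T)$ vanish to order greater than $p$. So $\fq_K$ has kernel $K$.

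A height one prime of $D_L$ which contains $p$ and has kernel $K$ contains $\fq_K$ by (\ref{fact}), and equals it by dimension. It is generated by one of the prime factors of $p$ found above, which gives the stated generators.

At $\fq_K$, the $x_\gamma$ with $\gamma\notin K$ are units. So there $\fp_K$ is generated by the $x_\gamma$ with $\gamma$ in a basis of $K$, and these elements together with $p$ are a regular system of parameters. Pass to a complete flat local extension $\cO$, with the same parameters and algebraically closed residue field, and let $W$ be the Witt ring of that field. Over $\cO$ our height one formal group is multiplicative \cite{LT}. Thus $\cO$ is the completed group ring $W[[K]]$, and $x_\gamma$ is a unit times $[\gamma]-1$.

If $\fp_L\subset\fq_K$, then $\cO/\fp_L\cO$ is a discrete valuation ring, and is a quotient of $W[K/L]$ in which $K/L$ embeds. So $K/L$ is cyclic and the ring is $W[\zeta_{|K/L|}]$. Conversely, if $K/L$ is cyclic, the prime of $Q$ defined by $W[\zeta_{|K/L|}]$ has kernel $L$, so $\fp_L\subset\fq_K$. Lengths are unchanged by these extensions.
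\end{proof}

If $K$ is admissible, it contains elements $f_i-p\gamma_i$ with $\gamma_i\in\la e_1,\ldots,e_k\ra$. They give a splitting
$$K/\la p^{r_i}e_i\ra=G_K\oplus\Z^g,\qquad G_K\subset\textstyle\prod p\Z/p^{r_i}.$$
For a finite abelian $p$-group $G$, let $m_a=|G[p^a]|$. With logarithms to base $p$, put $d_a=m_a-m_{a-1}$ and $h_a=\frac12(m_a\log m_a-m_{a-1}\log m_{a-1})$ for $a\ge1$, and
\begin{align*}
\sigma_s(G,g)&=\sum_{a=0}^{s-1}p^{(g+1)a}m_a,\\
E_s(G,g)&=(p-1)\sum_{a=0}^{s-1}p^{(g+1)a}m_a\bigl(s-1-a+\tfrac{ga}2+\tfrac12\log m_a\bigr).
\end{align*}

\begin{lem}\label{values}
Let $d_a$ and $h_a$ refer to $G_K$.
\begin{itemize}
\item[a.] If $g=0$ and $K$ is admissible, then $\delta(K)=\sum_{a\ge1}\bigl(h_a-\frac12d_a(a-\frac1{p-1})\bigr)$.
\item[b.] $\sum_{K\in\cL(r,g)}\sum_{a\ge1}p^{ga}d_a=\sum_{L\in\cL(r,g)}(q(L)-1)$.
\item[c.] Suppose that the last entry $s$ of $r$ satisfies $s\ge r_i-1$ for all $i$, and let $r''$ be obtained by deleting it. Regarding $e_k$ as an extra generator $f_0$ identifies the lattices of type $\la e_k\ra$ with the $K\in\cL(r'',g+1)$. For these,
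$$\delta(K)=E_s(G_K,g)\quad\text{and}\quad\sum_K\sigma_s(G_K,g)=\sum_{L\in\cL(r,g)}q(L).$$
\end{itemize}
\end{lem}
\begin{proof}
(a). This is the colength of $\Z_p[G_K]$ in its normalization. The discriminants of $\Z_p[G]$ and $\Z_p[\zeta_{p^a}]$ have valuations $|G|\log|G|$ and $\varphi(p^a)(a-\frac1{p-1})$.

(b). A character $\chi$ of $G_K\oplus\Z^g$ of $p$-power order has admissible kernel exactly when $\chi(\Z^g)\subset\chi(G_K)$. So the left side counts the pairs $(K,\chi)$ with $\chi$ nontrivial and $L=\ker\chi$ admissible. A cyclic group has as many faithful characters as generators. Hence this is also the number of pairs $(L,\beta)$ with $0\ne\beta\in pB$.

(c). Every $K\in\cL(r'',g+1)$ contains $p^sf_0$, which gives the identification. Also
\begin{equation}\label{split}
K/\la p^{r_1}e_1,\ldots,p^{r_{k-1}}e_{k-1},p^se_k\ra=\Z/p^s\oplus K_1,\qquad K_1=G_K\oplus\Z^g,
\end{equation}
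where the first summand is generated by $\xi=f_0-p\gamma_0$. A character has kernel in $\cL(r,g)$ exactly when its order on $\xi$ exceeds its order on $K_1$. There are $(p-1)\sigma_s$ such characters. Each $L$ has $(p-1)q(L)$ elements $\beta\in B$ which are nonzero multiples of $e_k$ mod $pB$, so counting as in (b) proves the second formula.

Filter the image ring in Lemma \ref{local} by the ideals generated by $(\xi^{p^s}-1)/(\xi^{p^a}-1)$, $0\le a\le s$. This element vanishes at characters of order greater than $p^a$, and equals $p^{s-a}$ at the others. The $a$th quotient is cyclic, and is killed by $\Phi_{p^a}(\xi)$ and by $\kappa^{p^{a-1}}-1$ for $\kappa\in K_1$. It therefore maps isomorphically onto $p^{s-a}\Z_p[\zeta_{p^a}][K_1/p^{a-1}K_1]$, which lies in the factors with $|K/L|=p^a$. Its colength there is $\varphi(p^a)\mu(s-a+\frac12\log\mu)$, with $\mu=p^{g(a-1)}m_{a-1}$. The sum over $a$ is $E_s$.
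\end{proof}

\section{Proofs of the numerical formulas}\label{numsec}
In this section, we compare the lengths $\delta(K)$ with the degrees of the proposed basis elements. Let
$$\cB(r,g)=\{by_1^{n_1}\cdots y_g^{n_g}:\ b\in\cB(r),\ 0\le n_i<q(b)\},$$
where each monomial has the weight of its factor $b$. We write $|b|$ for the sum of all exponents of a monomial.

For $s\ge1$ with $s\ge r_i-1$ for all $i$, let $r\cup s$ be $r$ with the entry $s$ adjoined. There are integers $N_s(b)\ge0$ such that
\begin{equation}\label{rows}
\cB(r\cup s)=\{bv_k^m:b\in\cB(r),\ m<N_s(b)\},\qquad N_{s+1}(b)=N_s(b)+q(b).
\end{equation}
This follows from the definition by induction on $\sum r_i$ and then on $s$: for the smallest value $s=r_k-1$ we use $r\cup s=r'\cup(s+1)$ and $\cB(r')\subset\cB(r)$. For elementary $r$ we put $N_0=0$. We extend $N_s$ to $\cB(r,g)$ by ignoring the $y$'s.

Suppose that $r$ is not elementary and $r_k$ is a largest entry. One prime on a symbol will refer to $(r',g)$, and two primes to $(r'',g+1)$, whose extra generator and variable are $f_0=e_k$ and $y_0$. For $c\in\{0,\ldots,p-1\}^g$, define $\iota_c:\Gamma\to\Gamma$ by
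$$e_i\mapsto e_i\ (i<k),\qquad e_k\mapsto pe_k,\qquad f_i\mapsto f_i-pc_ie_k.$$
An admissible $L$ lies in $\iota_0\Gamma$. If $\overline{\iota_0^{-1}L}$ contains $e_k$, then $L=\iota_0L''$ with $L''\in\cL''$, and we say that $L$ has {\it class} $*$. Otherwise there is a unique $c$ such that $L=\iota_cL'$ with $L'\in\cL'$, and $L$ has {\it class} $c$. All $L'$ and $L''$ occur. In class $c$ we have $q(L)=pq(L')$ and $G_L\cong G_{L'}$. In class $*$ we have $q(L)=q(L'')$, and $G_L\cong G_{L''}\oplus\Z/p^{r_k-1}$ by (\ref{split}).

The new monomials of $\cB(r,g)$ correspond to the elements of $\cB''=\cB(r'',g+1)$ by
\begin{equation}\label{new}
by_0^m\longmapsto bv_{k-1}^{N''_s(b)+m},\qquad s=r_k-1.
\end{equation}
The old monomials of weight $pq$ are $p^g$ times as many as the monomials of weight $q$ in $\cB'=\cB(r',g)$. By induction, $\cL(r,g)$ and $\cB(r,g)$ have the same number of elements of each weight.

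Let $\eps$ be the sum of the $\delta(K)$ over the lattices of all types $\lambda$, and $\eps_k$ the sum over type $\la e_k\ra$. Each of the $p^{k-1}$ lines outside $\la e_1,\ldots,e_{k-1}\ra$ contributes $\eps_k$, by the symmetries $e_k\mapsto e_k+\sum_{i<k}a_ie_i$. Lattices of the remaining types fall into classes just as above. Those of class $*$ come from all types for $(r'',g+1)$, and those of class $c$ from the types other than $\la e_k\ra$ for $(r',g)$. An admissible $L\subset K$ has the same class as $K$, so $\delta(K)$ is preserved, by Lemma \ref{local}. Hence
\begin{equation}\label{epsrec}
\eps=\eps''+p^g(\eps'-\eps'_k)+p^{k-1}\eps_k.
\end{equation}

Define $\eta=\eta(r,g)$ to be 0 for elementary $r$, and otherwise by
\begin{equation}\label{etarec}
\eta=\eta''+p^g(\eta'+\eps'_k).
\end{equation}
Its meaning will appear in Proposition \ref{main}. Put $\Theta=\eta+\sum_{b\in\cB(r,g)}|b|$.

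\begin{prop}\label{num}
We have $\sum_{b\in\cB(r,g)}\deg b=(p^k-1)\Theta-\eps$. If $g=0$, then $\Theta=\sum_{K\in\cL(r,0)}\delta(K)$.
\end{prop}
\begin{proof}
Define
$$\nu_s(G,g)=s+\sum_{a\ge1}p^{ga}\Bigl(h_a+d_a\bigl(s-a+\tfrac{(g-1)a}2+\tfrac1{2(p-1)}\bigr)\Bigr).$$
Suppose $p^sG=0$. With $E$ and $\sigma$ evaluated at $(G,g)$, we have
\begin{gather}
E_{s+1}-p^{g+1}E_s=(p-1)\bigl(\nu_s(G,g+1)+\tfrac g2p^{g+1}\sigma_s\bigr)-\tfrac12\sum_{a\ge1}p^{(g+1)a}d_a,\label{id1}\\
\nu_s(G\oplus\Z/p^s,g)-\nu_s(G,g+1)=p^g\bigl(E_s+(1+\tfrac g2(p-1))\sigma_s\bigr).\label{id2}
\end{gather}
The first follows on shifting the index in $E_s$ by one. For the second, the group $G\oplus\Z/p^s$ has $p^am_a$ in place of $m_a$ for $a\le s$. So the $a$th terms on the left differ by
$$p^{ga}\varphi(p^a)m_{a-1}\bigl(s-a+\tfrac{ga}2+\tfrac12\log m_{a-1}+\tfrac1{p-1}\bigr),$$
which is the term of index $a-1$ on the right.

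We first prove by induction that, whenever $N_s$ is defined,
\begin{equation}\label{aux}
\Theta+\sum_{b\in\cB(r,g)}N_s(b)=\sum_{K\in\cL(r,g)}\nu_s(G_K,g).
\end{equation}
Raising $s$ by one adds $\sum q(L)$ to both sides, by (\ref{rows}) and Lemma \ref{values}(b). If $r$ is elementary, both sides vanish for $s=0$. Otherwise take $s=r_k-1$, and put
$$\omega=\sum_{b\in\cB'}q'(b),\qquad Y=\tfrac g2(p-1)p^g\omega,\qquad\nu=\Theta''+\sum_{b\in\cB''}N''_s(b).$$
By Lemma \ref{values}(c) and the induction hypothesis, with sums over $K\in\cL''$,
\begin{equation}\label{sums}
\begin{aligned}
\omega&=\sum\sigma_s(G_K,g),&\nu&=\sum\nu_s(G_K,g+1),\\
\eps'_k&=\sum E_s(G_K,g),&\eps_k&=\sum E_{s+1}(G_K,g).
\end{aligned}
\end{equation}
The sum of the $y$-exponents of the old monomials exceeds $p^g$ times the same sum for $\cB'$ by $Y$. So (\ref{new}) and (\ref{etarec}) give
\begin{equation}\label{Threc}
\Theta=\nu+p^g(\Theta'+\eps'_k)+Y.
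\end{equation}
Since $r\cup s=r'\cup(s+1)$, we have $N_s=N'_s+q'$ on old monomials and $N_s=0$ on new ones. The left side of (\ref{aux}) is therefore
$$p^g\Bigl(\Theta'+\sum_{\cB'}N'_s\Bigr)+\bigl(\nu+p^g\eps'_k+p^g\omega+Y\bigr).$$
By induction, the first term is the contribution of the classes $c$ to the right side. By (\ref{sums}) and (\ref{id2}), the second is the contribution of class $*$. This proves (\ref{aux}).

The first formula of the proposition is trivial for elementary $r$. Otherwise, let $X=\frac12\sum_{\cB''}(q''-1)$, the sum of the exponents of $y_0$ in $\cB''$. By (\ref{new}) and induction,
$$\sum\deg b=(p^{k-1}-1)\nu-\eps''+p^{k-1}X+p^g\bigl((p^k-1)\Theta'-\eps'\bigr)-Y.$$
Using (\ref{epsrec}) and (\ref{Threc}), we obtain
$$(p^k-1)\Theta-\eps-\sum\deg b=p^{k-1}\bigl((p-1)\nu+pY-X+p^{g+1}\eps'_k-\eps_k\bigr).$$
This is 0 by (\ref{sums}), (\ref{id1}), and Lemma \ref{values}(b).

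Finally, let $g=0$ and $s=\max r_i$. Lemma \ref{values}(a) gives $\nu_s(G_K,0)=\delta(K)+\sum_{a<s}m_a$. On the other hand, $\sum N_s(b)=|\cB(r\cup s)|$ is the number of subgroups of $\prod\Z/p^{r_i-1}\times\Z/p^{s-1}$. Such a subgroup is determined by its projection $G_K$ and a homomorphism from $G_K$ to a quotient $\Z/p^a$ of the last factor, $a<s$. So $\sum N_s(b)=\sum_K\sum_{a<s}m_a$, and (\ref{aux}) gives the second formula.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{mainsec}
In this section, we prove all of Theorem \ref{thm1} except (\ref{char}). We use a criterion for freeness. Its degree count is modelled on Saito's criterion \cite{Sa}, and its last step is a standard argument for removing embedded points; compare \cite{K}.

Let $\Lambda=\Z_p[[t,X_1,\ldots,X_m]]$, with homogeneous variables, and $\overline\Lambda=\Lambda/(p,t)$. Let $\Ct$ be a product of $N$ rings $\Lambda/(p-t\phi_i)$, with $\deg(t\phi_i)=0$. Let $C\subset\Ct$ be a graded submodule with $pC\subset tC$ and $\dim\Ct/C<\dim\Ct$. Put
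$$d(C)=\sum_\fq\len(\Ct/C)_\fq\cdot\deg f,$$
where $\fq=(p-t\phi_i,f)$ ranges over the height two primes in the support of $\Ct/C$.

\begin{lem}\label{free}
Suppose that $\deg X_1\ne0$, and that homogeneous elements $b_1,\ldots,b_N\in C$ span $C/(t,X_2,\ldots,X_m)C$ after inverting $X_1$. If $\sum\deg b_i=d(C)$, then they form a $\overline\Lambda$-basis of $C/tC$.
\end{lem}
\begin{proof}
For a graded module $Z$ supported on $\Ct$, let $\chi_Z(\tau)$ be the Euler characteristic of its Koszul homology with respect to $t,X_1,\ldots,X_m$, counting length in degree $i$ with $\tau^i$. It is additive, and equals 1 on each factor of $\Ct$ and $1-\tau^{\deg f}$ on $\Lambda/\fq$. It is divisible by $(1-\tau)^2$ for a module of codimension at least 2 over one of the factors, since a graded free resolution then has rank 0 and trivial determinant. Hence $\chi_C(1)=N$ and $\chi'_C(1)=d(C)$.

We may also compute $\chi_C$ from the $\overline\Lambda$-module $C/tC$. So this module has rank $N$, and the $b_i$ span a free submodule with torsion quotient $Z$. The same calculation gives
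$$d(C)=\sum\deg b_i-\sum_f\len Z_{(f)}\cdot\deg f,$$
where $f$ ranges over the homogeneous prime elements of $\overline\Lambda$. By Nakayama's lemma, $Z$ vanishes at $(X_2,\ldots,X_m)$. Each $f$ which occurs therefore contains a positive power of $X_1$ as a term, and its degree has the sign of $\deg X_1$. Hence none occurs, and $Z$ has codimension at least 2.

If $Z\ne0$, localize at a minimal prime of its support, and let $H^i$ denote local cohomology there. Then $H^0(C/tC)=Z$ and $H^1(C/tC)=0$. So $t$ is surjective on $H^1(C)=H^0(\Ct/C)$, which has finite length. Thus $H^1(C)=0$. Since also $H^0(C)=0$, we get $H^0(C/tC)=0$, a contradiction.
\end{proof}

We apply this first to the blow-up of $\fa$ in $S=S(r,g)$, for $k\ge1$. Let
$$t=v_k,\qquad\Lambda=\Z_p[[t,x_1,\ldots,x_k,v_{k+1}/t,\ldots,v_n/t]].$$
Let $C$ and $\widehat D_L$ be the finite $\Lambda$-algebras obtained by completing $S[\fa/t]$ and $D_L[\fa/t]$, and let $\Ct=\prod\widehat D_L$. By Lemma \ref{level}(a), $\widehat D_L$ has the form $\Lambda/(p-t\phi)$. The ring $C/tC$ is a completion of $\gr S/(v_k-1)$. In it we keep the names $v_i$, $y_i$, and $b$ for the classes of $v_i/t$, $y_i/t$, and $b/t^{|b|}$.

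Order the monomials in $v_0,\ldots,v_{k-1}$ lexicographically, comparing first the exponents of $v_0$. Let $\fl_b$ be the ideal generated by the monomials larger than $b$.

\begin{prop}\label{main}
For all $r$ and $g$, the following hold.
\begin{itemize}
\item[a.] The lengths of $\widetilde S[\fa/v_k]/S[\fa/v_k]$ at the generic points of the exceptional divisor add up to $\eta$.
\item[b.] If $k\ge1$, then $C/tC$ is free over $\overline\Lambda$ with basis $\cB(r,g)$.
\item[c.] In $(\gr S/(x_1,\ldots,x_k))[v_k^{-1}]$, we have $b\in\fl_b$ for $b\notin\cB(r)$, and $by_i^{q(b)}\in\fl_b$ for $b\in\cB(r)$.
\end{itemize}
\end{prop}
\begin{proof}
If $r$ is elementary, there is only one admissible lattice, and Lemma \ref{level}(a) gives all three statements. Otherwise we use induction on $\sum r_i$, with $r_k$ largest.

{\bf Step 1}: {\it the classes separate.} Write $Z^\circ=Z/(t,x_1,\ldots,x_{k-1})Z$, and put
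$$O=C^\circ[x_k^{-1}],\qquad\pi=\sum_{\ell\ge0}v_\ell x_k^{p^\ell},\qquad\varpi=\sum_{\ell\ge k}v_\ell x_k^{p^\ell}.$$
Here $\varpi$ is $x_k^{p^k}$ times a unit of $\Lambda^\circ$. The maps $\iota_c$ induce ring maps $D_{L'}\to D_L$ and $D_{L''}\to D_L$ which preserve $\fa$. On $\gr$ they fix the $v$'s and $x_1,\ldots,x_{k-1}$, and by (\ref{pser}) they send
\begin{equation}\label{maps}
x_k\mapsto0,\ \ y_i\mapsto y_i-c_i\pi\ \ \text{(class $c$)},\qquad y_0\mapsto\pi,\ \ y_i\mapsto y_i\ \ \text{(class $*$)}.
\end{equation}
Apply Lemma \ref{level}(a) to $L'$ and $L''$. In $\widehat D_L^\circ$ we obtain $v_0=\cdots=v_{k-2}=0$, and
$$v_{k-1}=0,\ \ \pi=\varpi,\ \ y_i=c_i\varpi\ \ \text{(class $c$)},\qquad\pi=0\ \ \text{(class $*$)}.$$
After inverting $x_k$, these conditions are pairwise incompatible. Let $C_c$ and $C_*$ be the images of $C$ in the factors of the given class. Then $C\to C_*\times\prod C_c$ is an isomorphism at every prime of $\Lambda^\circ[x_k^{-1}]$, and hence also at $(p,t)$. In particular $O=O_*\times\prod O_c$. The elements $v_0,\ldots,v_{k-2}$ are nilpotent in $O$, while $v_{k-1}$ is nilpotent in $O_c$ and invertible in $O_*$.

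{\bf Step 2}: {\it proof of} (a). By Step 1, we may treat the classes separately.

For class $c$, we have $\widehat D_L=\widehat D_{L'}[[X]]/\theta$, where $\theta=x'_k-[p](X)$ and $X$ maps to $x_k$. Indeed, the right side is regular, maps onto the left, and has the same dimension. So the module to be measured is $(\Ct'/C')[[X]]/\theta$. By induction $C'$ is Cohen--Macaulay, so every associated prime of $\Ct'/C'$ has codimension one. By Lemma \ref{local}, each is given in some $\widehat D_{L'}$ by $f=t$ or by $f=x_\beta$ with $\beta$ primitive, since the elements $U_{L'}(x_\beta)/t$ are units. These $f$ are nonzero in $\widehat D_L$, so $\theta$ is not a zero divisor on the module.

Now apply the additivity of $\len\operatorname{coker}\theta-\len\ker\theta$ to a prime filtration. Each associated prime contributes its length times the order of $f$ along $t=0$ in $\widehat D_L$. For $f=t$ this order is 1. If $\beta$ is not a multiple of $e_k$ mod $p$, it remains primitive in $B$, and the order is 0. Otherwise $\beta$ becomes $p\beta_1$, where $\beta_1$ has nonzero $e_k$-coordinate mod $p$. The subgroup $\iota_c\Gamma/L$ has rank $k$, so it contains $B[p]$, and every element of $\beta_1+B[p]$ is primitive. By (\ref{fact}) the order is 1. Thus class $c$ contributes $\eta'+\eps'_k$.

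For class $*$, write $f_0=p\beta$ in $\Gamma/L''$. By construction, $D_L=D_{L''}[[X]]/U_{L''}(X-_Fx_\beta)$, where $-_F$ is formal subtraction. Invert the elements $X-x_\gamma$, with $x_\gamma\in S''$; they are units at the points in question. Then the equation is a unit multiple of $y_0-[p](X)$. Together with $v_k,\ldots,v_n$, it minimally generates $\fa$. So on the chart $v_k\ne0$, the blow-up of $D_L$ is cut out in that of $D_{L''}[[X]]$ by $\theta=(y_0-[p](X))/v_k$, which does not depend on $L$.

The map $\gr D_{L''}\to\gr D_L$ is injective, because by Step 1 it sends $v_{k-1}$ to a nonconstant polynomial in $x_k$. Hence the generic point of the exceptional divisor for $L$ lies over the one for $L''$. At the latter points the module in (a) has total length $\eta''$. After adjoining $X$, the element $\theta$ is a uniformizer on each composition factor, at the unique point in question above it. So class $*$ contributes $\eta''$. By (\ref{etarec}), this proves (a).

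{\bf Step 3}: {\it $\cB(r,g)$ spans $O$.} Write $v=v_{k-1}$. For a monomial $b$ in $v_0,\ldots,v_{k-2}$, let $\fl''_b$ be generated by the larger monomials in these variables, so that $\fl_{bv^m}=(bv^{m+1})+\fl''_b$. Let
$$O_b=(bO+\fl''_bO)/\fl''_bO.$$
Only finitely many $b$ are nonzero in $O$, and $v_0,\ldots,v_{k-2}$ kill $O_b$. Let $N$ be the number of old monomials $bv^m$. By (\ref{rows}) they are those with $m<N$, and $N=0$ unless $b\in\cB(r'')$.

Use (\ref{maps}) to carry statement (c) for $(r',g)$ to $O_c$, and statement (c) for $(r'',g+1)$ to $O_*$. On the class $c$ part of $O_b$, we have $v^NO_b=v^{N+1}O_b$, so $v^NO_b=0$ there. For $m<N$, its quotient $v^mO_b/v^{m+1}O_b$ is killed by $(y_i-c_i\varpi)^{q'(bv^m)}$. On the class $*$ part, $v$ is invertible. This part is zero if $b\notin\cB(r'')$, and otherwise is killed by $\pi^{q''(b)}$ and $y_i^{q''(b)}$.

It follows that, in $O$, we have $b\in\fl''_b$ for $b\notin\cB(r'')$, while for $b\in\cB(r'')$
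\begin{equation}\label{rels}
\begin{gathered}
bv^m(y_i^p-\varpi^{p-1}y_i)^{q'(bv^m)}\in\fl_{bv^m}\quad(m<N),\\
bv^N\bigl(v+\varpi/x_k^{p^{k-1}}\bigr)^{q''(b)}\in\fl''_b,\qquad bv^Ny_i^{q''(b)}\in\fl''_b.
\end{gathered}
\end{equation}
The polynomials here are monic in $y_i$ or in $v$. So $O$ is spanned over $\Lambda^\circ[x_k^{-1}]$ by $\cB(r,g)$. Moreover, each of the ideals in these relations is spanned by those members of $\cB(r,g)$ which are divisible by one of its generating monomials.

{\bf Step 4}: {\it proof of} (b) {\it and} (c). Away from $t=0$, the module $\Ct/C$ is a flat base change of $\widetilde S/S$. Each primitive $x_\beta$ remains prime and has degree $-1$, while $U_L(x_\beta)/t$ is a unit. By Lemma \ref{local}, part (a), and Proposition \ref{num},
$$d(C)=(p^k-1)\eta-\eps=\sum_{b\in\cB(r,g)}\deg(b/t^{|b|}).$$
Step 3 and Lemma \ref{free}, with $X_1=x_k$, now give (b).

So $C^\circ$ is free over $\Lambda^\circ$ on $\cB(r,g)$. By the last sentence of Step 3, the relations found there already hold in $C^\circ$. Setting $x_k=0$ gives the relations of (c) in the completion of $\gr S/(x_1,\ldots,x_k,v_k-1)$. This ring is a finite graded module over a polynomial ring on generators of positive degree, so the relations hold before completion. They are homogeneous for the grading of $\gr S$, and (c) follows.
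\end{proof}

\begin{prop}\label{grS}
If $g=0$, then $\gr S$ is free over $\F_p[[x_1,\ldots,x_k]][v_k,\ldots,v_n]$, with basis $\cB(r)$.
\end{prop}
\begin{proof}
Now let $t$ be a new variable of degree 0, and
$$\Lambda=\Z_p[[t,x_1,\ldots,x_k,v_k/t,\ldots,v_n/t]].$$
Let $C\subset\Ct$ be the completions of the extended Rees algebras $S[t,\fa/t]\subset\widetilde S[t,\fa/t]$. Then $C/tC$ is the completion of $\gr S$. This time $U_L(x_\beta)/t$ is a prime element of degree $p^k-1$. By Lemma \ref{local} and Proposition \ref{num},
$$d(C)=(p^k-1)\sum_{K\in\cL(r,0)}\delta(K)-\eps=\sum_{b\in\cB(r)}\deg b.$$
Proposition \ref{main}(b) gives the spanning hypothesis of Lemma \ref{free}, with $X_1=v_k/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In any one dimension, $M$ is unchanged by setting $v_\ell=0$ for $\ell>n$, if $n$ is large. Extending scalars to $\Z_p[[v_1,\ldots,v_n]]$ does not change $\gr M$. We make both changes. With $g=0$ and $R=Q/([p^{r_i}](x_i))$, we then have
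$$M=\varinjlim_m R/(x_1^m,\ldots,x_k^m),$$
where the maps are multiplication by $x_1\cdots x_k$, and $z_I$ is represented by $\prod x_j^{m-i_j}$.

Let $\Delta\in R$ be the product of the $x_\gamma$ over the primitive $\gamma\in\prod\Z/p^{r_i}$. Each such $x_\gamma$ is one of $k$ generators of the ideal $(x_1,\ldots,x_k)$, and $M$ is the $k$th local cohomology of $R$ at this ideal. So $\Delta M=M$.

A prime of $R[\Delta^{-1}]$ has admissible kernel. Hence the minimal primes of this ring are the $\fp_L$, which have height $k$ in $Q$, and it is a complete intersection. The Jacobian of the equations is $|A|$ times a unit, and is nonzero in each $D_L$. So the ring is reduced, and equals $S[\Delta^{-1}]$. The kernel of $R\to S$ is thus killed by a power of $\Delta$, and acts as zero on $M$. Therefore
\begin{equation}\label{MS}
M=\varinjlim_m S/(x_1^m,\ldots,x_k^m).
\end{equation}

By Proposition \ref{grS}, the $x_i^m$ form a regular sequence in $\gr S$. So
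$$\gr M=\varinjlim_m\gr S/(x_1^m,\ldots,x_k^m),$$
which has the stated basis. We take $(a_{b',b})$ to be the matrix of multiplication by $v_j$ on $\gr S$. Its entries are homogeneous, so the coefficient of each monomial in the $v$'s is a polynomial in the $x$'s. The matrices for different $n$ are compatible, since they are determined by the action on $\gr M$.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{restsec}
In this section, we pass from $\gr M$ to $M$, and prove Corollary \ref{cor}.

\begin{proof}[Proof of Theorem \ref{thm3}]
The maps in (\ref{MS}) are injective, since $x_1,\ldots,x_k$ is a regular sequence in $S$. So, for each $n$, the submodule generated by $z_{(1,\ldots,1)}$ is $S/(x_1,\ldots,x_k)$. By Proposition \ref{grS}, the standard monomials are a basis of $\gr(BP_*/J)$. Each homogeneous part of $BP_*/J$ is finite, and the first assertion follows.

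Let $b\notin\cB(r)$ be a monomial in $v_0,\ldots,v_{k-1}$. By repeated use of Proposition \ref{main}(c), its expansion in $\gr(BP_*/J)$ involves only elements of $\cB(r)$ larger than $b$. Let $J_0\subset J$ be the ideal with the stated generators. In $\gr(BP_*/J_0)$, each nonstandard monomial is then a combination of monomials whose factors in $v_0,\ldots,v_{k-1}$ are larger. There are only finitely many monomials of given degree and filtration, so the standard ones span. Hence $\gr(BP_*/J_0)=\gr(BP_*/J)$. The filtration is separated in each degree, so $J_0=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The filtration of $M$ is finite in each dimension, so the first two assertions follow from Theorem \ref{thm1}. Let $\overline M=M/(v_k,v_{k+1},\ldots)M$. By regularity,
$$\operatorname{Tor}^{BP_*}_i(M,\F_p)=\operatorname{Tor}_i^{\Z_{(p)}[v_1,\ldots,v_{k-1}]}(\overline M,\F_p).$$
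This is zero for $i>k$, and is the socle of $\overline M$ for $i=k$. The socle is nonzero, since $z_{(1,\ldots,1)}$ generates a finite nonzero submodule of $\overline M$. As $M$ is bounded below and of finite type, its minimal resolution has length $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the sparseness argument recorded in \cite[\S1]{H}. Each $B\Z/p^{r_i}$ splits stably into $p-1$ summands \cite{Ho}. The $BP$-homology of each summand has projective dimension 1 and lies in a single congruence class mod $2p-2$. For a smash product of $m$ such summands, iterate Landweber's short exact K\"unneth sequence \cite{L}. The tensor product lies in one congruence class, and all other terms lie in the next $m-1$ classes. So for $m\le2p-2$ the tensor product is a direct summand. Taking $m=k-1$ and using the K\"unneth sequence once more shows that $M\to BP_*(BA)$ is injective. It sends $z_{(1,\ldots,1)}$ to the toral class.
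\end{proof}

\section{Relations with Dickson invariants}\label{Dicksec}
In this section, we prove (\ref{char}) and identify the polynomials which occur in it.

\begin{proof}[Proof of (\ref{char})]
Take $C\subset\Ct$ as in Proposition \ref{grS}, and localize at the prime $(p,t)$ of $\Lambda$. There $\Ct/C$ has finite length, so the kernel and cokernel of $t$ on it have the same composition factors over $C$. The same is then true of $C/tC$ and $\Ct/t\Ct$. Hence the eigenvalues of $v_j$ on $\gr S$, with multiplicity, are its images in the rings $\gr D_L=\F_p[[x_1,\ldots,x_k]][v_k,\ldots,v_n]$.

The admissible $L$ correspond to the subgroups $H$, with $p^{-1}L$ the preimage of $H$ in $\Z^k$. The image of $B[p]=p^{-1}L/L$ in $B/pB$ is $V=V(H)$. Let $d=\dim V$. By (\ref{pser}) and Lemma \ref{level}(b), in $\gr D_L[[T]]$ the polynomial $\sum v_\ell T^{p^\ell}$ is divisible by
\begin{equation}\label{div}
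\prod_{\xi\in V}(T-\xi)^{p^{k-d}}.
\end{equation}
So $v_j=0$ for $j<k-d$, and
$$\sum_{j=k-d}^{k-1}v_j\xi_i^{p^j}=-\sum_{\ell\ge k}v_\ell\xi_i^{p^\ell},\qquad1\le i\le d.$$
Solving by Cramer's rule, as in \cite{D1}, gives $v_j=\sum v_\ell P^V_{\ell,j}$.
\end{proof}

The argument also shows that the ratios (\ref{Pdef}) are polynomials. They do not depend on the basis of $V$, so they lie in the Dickson algebra of $V$. Its generators $c_i(V)$ are defined by $\prod_{\xi\in V}(T-\xi)=\sum_i(-1)^{d-i}c_i(V)T^{p^i}$.

\begin{prop}
For $k-d\le j<k$, we have $P^V_{k,j}=(-1)^{k-j}c_{j-k+d}(V)^{p^{k-d}}$.
\end{prop}
\begin{proof}
The polynomial $T^{p^k}+\sum_jP^V_{k,j}T^{p^j}$ vanishes on $V$ and is a polynomial in $T^{p^{k-d}}$. Being monic of degree $p^k$, it equals (\ref{div}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{D1} D. M. Davis, {\it $BP$-homology of elementary abelian $2$-groups: $BP$-module structure}, arXiv preprint (2017).
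\bibitem{D2} D. M. Davis, {\it Topological complexity of $2$-torsion lens spaces and $ku$-(co)homology}, arXiv:1408.3601.
\bibitem{Dr} V. G. Drinfeld, {\it Elliptic modules}, Math. USSR Sb. {\bf 23} (1974).
\bibitem{H} B. Hanke, {\it Bordism of elementary abelian groups via inessential Brown--Peterson homology}, arXiv:1503.04563.
\bibitem{Ho} R. Holzsager, {\it Stable splitting of $K(G,1)$}, Proc. Amer. Math. Soc. {\bf 31} (1972).
\bibitem{JW} D. C. Johnson and W. S. Wilson, {\it The Brown--Peterson homology of elementary $p$-groups}, Amer. J. Math. {\bf 107} (1985).
\bibitem{K} J. Koll\'ar, {\it Flatness criteria}, J. Algebra {\bf 175} (1995).
\bibitem{L} P. S. Landweber, {\it K\"unneth formulas for bordism theories}, Trans. Amer. Math. Soc. {\bf 121} (1966).
\bibitem{LT} J. Lubin and J. Tate, {\it Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France {\bf 94} (1966).
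\bibitem{N} G. Nakos, {\it On ideals annihilating the toral class of $BP_*((B\Z/p^k)^n)$}, Canad. Math. Bull. {\bf 36} (1993).
\bibitem{RW} D. C. Ravenel and W. S. Wilson, {\it The Morava $K$-theories of Eilenberg--MacLane spaces and the Conner--Floyd conjecture}, Amer. J. Math. {\bf 102} (1980).
\bibitem{Sa} K. Saito, {\it Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo {\bf 27} (1980).
\bibitem{St} N. P. Strickland, {\it The $BP\la n\ra$ cohomology of elementary abelian groups}, arXiv:math/0011120.
\bibitem{Z1} L. Z\'arate, {\it On the $ku$-homology of certain classifying spaces}, arXiv:1006.1050.
\bibitem{Z2} L. Z\'arate, {\it On the $ku$-homology of certain classifying spaces II}, arXiv:1008.3648.
\end{thebibliography}
\end{document}
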